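\documentstyle[aps,preprint]{revtex}
\def\H{{\cal H}}
\def\v#1{\mbox{\boldmath$#1$}}
\begin{document}
\title{Exact Crossover from the Random Singlet Phase to the Large-Spin Phase in the Random Spin-1/2 Ferromagnetic-Antiferromagnetic Heisenberg Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong disorder renormalization flow of the spin-1/2 Heisenberg chain with random signs is solved exactly for every concentration $p$ of ferromagnetic bonds. The effective spin distribution, the gap distribution, the entropy and the Curie constant are obtained along the whole crossover from the random singlet phase to the large-spin phase. Contrary to earlier arguments, a singular bond distribution $|J|^{\alpha-1}$ is not conserved. Its exponent becomes $\lambda(p)\alpha$, where $\lambda(1/2)=1/2$ and $\lambda\simeq\kappa\sqrt p$ for small $p$, with $0.55<\kappa<0.61$. The solution is proved to describe the quantum chain in the limit $\alpha\to0$. For fixed $\alpha$, the dynamical exponent is proved to satisfy $z\ge1/(\alpha\sqrt p)-(\ln8)/p-1$, which excludes the spin wave value $1/\alpha+1/2$ when $\alpha$ is small.
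\end{abstract}

\section{Introduction}

Much of what is known about random quantum spin chains comes from the real space renormalization group (RSRG) method, in which the strongest bond is eliminated repeatedly.\cite{mdh} For the random antiferromagnetic (AF) Heisenberg chain, Fisher solved the flow exactly and established the properties of the random singlet (RS) phase.\cite{fisher}

When ferromagnetic (F) bonds are added, the elimination also creates large spins. Westerberg {\it et al}.\cite{wes} iterated this flow numerically and found a gap $\Delta\sim N^{-z}$ for $N$ spins, with $1/z\simeq0.44$. They also found nonuniversal fixed points for sufficiently singular bond distributions, and argued that the singularity is then conserved by the flow. Hida\cite{hida} confirmed the departure from RS behavior with the density matrix renormalization group. For a small concentration $p$ of F-bonds, he proposed a crossover picture based on RS segments of length $1/p$, and estimated its parameters from the numerical data.

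The low energy behavior is still debated. Fava, Jacobsen and Nahum\cite{fjn} derived $z=3/2$ from spin wave theory. For a bond distribution $|J|^{\alpha-1}$ with $\alpha<1$, their scaling argument gives $z=1/\alpha+1/2$, in which the bare exponent $\alpha$ again survives. The Monte Carlo data of Li, Shao and Sandvik\cite{lss} favor $z\simeq2.27$, which they conjecture to hold for distributions without weight at $J=0$. To our knowledge, the flow with both singlets and large spins has not been solved, and no rigorous bound on $z$ is available for the interacting chain.

In this work we solve the strong disorder flow for all $p$. Singlets become rare as the spins grow, but those formed on the way reduce the exponent $\alpha$ by a finite factor, which we determine. Section II defines the model and section III gives the solution. Section IV proves that the solution applies to the quantum chain as $\alpha\to0$, and bounds $z$ at fixed $\alpha$. The crossover at small $p$ is treated in section V, and section VI is a summary.

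\section{Model Hamiltonian}

We consider the open chain
\begin{equation}
\H=\sum_{i=1}^{N-1}2J_i\,\v{S}_i\cdot\v{S}_{i+1},\qquad S_i=1/2 ,
\end{equation}
with independent bonds. A bond is F ($J_i<0$) with probability $p$ and AF with probability $q=1-p$, where $0<p<1$ unless stated otherwise. Its magnitude is independent of its sign and has the density
\begin{equation}
\label{dist}
P_0(|J|)=\alpha|J|^{\alpha-1},\qquad 0<|J|\le1 .
\end{equation}
This is the form generated by the RS flow, and it is the one used in ref.~\cite{hida} for the small $p$ regime. The variables $\xi_i=-\alpha\ln|J_i|$ have the density $e^{-\xi}$. The gap $\Delta$ is measured from the ground state multiplet, and $z$ refers to its typical value.

Let $\sigma_1=\pm1$ with equal probability and $\sigma_{i+1}=-\sigma_i\,{\rm sgn}J_i$. The charge $Q$ of a set of sites is the sum of its $\sigma_i$. A cluster of charge $Q$ carries the spin $|Q|/2$.

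For strong disorder, the RSRG rules of ref.~\cite{wes} take the following form. Initially each site is a cluster. Take the bond with the smallest $\xi$, and let it join clusters of charges $Q$ and $Q'$.
\begin{enumerate}
\item If $Q+Q'\ne0$, the clusters merge and the other bonds keep their values.
\item If $Q+Q'=0$, the clusters form a singlet and are removed. The adjacent bonds $\xi_l,\xi_r$ are replaced by one bond $\xi_l+\xi_r-\xi$. At an end of the chain, the single adjacent bond is deleted.
\end{enumerate}
The state at scale $\Gamma$ is reached when all remaining bonds have $\xi>\Gamma$. It corresponds to the energy $e^{-\Gamma/\alpha}$. We write $\Gamma_N$ for the scale of the last step, with $\Gamma_1=0$.

Since $\xi_l+\xi_r-\xi\ge\max(\xi_l,\xi_r)$, the original bonds with $\xi_i>\Gamma$ cut the chain into pieces which evolve independently up to the scale $\Gamma$. Densities per site therefore have limits as $N\to\infty$.

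\section{Analytical Results}

\subsection{Flow equations}

For $p\ne1/2$, the charges and bonds are correlated along the chain. The correlation is carried entirely by the signs $\sigma$ at the ends of the clusters, so the flow closes on $2\times2$ matrices.

We sum over lengths with a weight $y$ per site, $0\le y\le1$. Let $F_{\sigma\sigma'}(\phi)$ be the probability, weighted by $e^{i\phi Q}$, that an interval starting with the sign $\sigma$ ends with $\sigma'$ and has become one cluster. Let $B_{\sigma\sigma'}(\zeta)$ be the corresponding density for a bond of value $\Gamma+\zeta$. It includes the removed sites inside the bond and is labelled by the signs of the two flanking sites. Let $U$ be the weight of the removed sites at one end of the chain.

We use the basis $(1,\pm1)/\sqrt2$, labelled $\pm$, and put $\rho=2p-1$. At $\Gamma=0$,
\begin{equation}
F=y\left(\begin{array}{cc}\cos\phi&i\sin\phi\\ i\sin\phi&\cos\phi\end{array}\right),\qquad
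B=e^{-\zeta}\left(\begin{array}{cc}1&0\\0&\rho\end{array}\right),\qquad U=1 .
\end{equation}
At every $\Gamma$, a configuration of $m\ge1$ clusters has the weight
\begin{equation}
\label{prod}
U^2\,[F(\phi_1)B(\zeta_1)F(\phi_2)\cdots B(\zeta_{m-1})F(\phi_m)]_{++},
\end{equation}
where
\begin{eqnarray}
\dot F&=&FB(0)F-Z,\qquad Z=\langle FB(0)F\rangle_\phi,\label{fF}\\
\dot B(\zeta)&=&\partial_\zeta B+\int_0^\zeta B(\zeta')ZB(\zeta-\zeta')\,d\zeta',\label{fB}\\
\dot U&=&UZ_{++}\int_0^\infty B_{++}(\zeta)\,d\zeta .\label{fU}
\end{eqnarray}
The dot denotes $d/d\Gamma$. The average $\langle\ \rangle_\phi$ over $\phi$ selects zero charge, so $Z$ is the rate of singlet formation.

To verify this, differentiate (\ref{prod}) by the product rule. The terms $\partial_\zeta B$ describe the drift of the bonds and the loss of a configuration when one of them reaches $\zeta=0$. The other terms are the gains by a merger, by a singlet in the bulk, and by a singlet at an end. Together they form the master equation of the process. Equations (\ref{fF})--(\ref{fU}) determine their solution uniquely, order by order in $y$.

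\subsection{Solution}

By symmetry under $\sigma\to-\sigma$, the matrices $B$, $Z$ and $F(0)$ are diagonal. As in the RS problem,\cite{fisher} an exponential $B=be^{-u\zeta}$ solves (\ref{fB}), provided that the diagonal matrices $b$ and $u$ obey
\begin{equation}
\label{bu}
\dot b=-ub,\qquad \dot u=-bZ .
\end{equation}
We take $\rho\ne0$; the case $\rho=0$ follows by continuity.

The key observation is that, by (\ref{bu}), $ub^{-1}$ is itself a solution of the Riccati equation (\ref{fF}). Consequently $Y=ub-bFb$ satisfies $\dot Y=-Yb^{-1}Y$, and
\begin{equation}
\label{Y}
Y=Y_0(1+tY_0)^{-1},\qquad \dot t=b^{-1},\qquad t(0)=0 ,
\end{equation}
where $Y_0$ is the initial value of $Y$. This is a matrix version of the linearization used for aggregation with annihilation.\cite{krap}

Write $t={\rm diag}(t_1,t_2/\rho)$, $b={\rm diag}(b_1,\rho b_2)$ and $u={\rm diag}(u_1,u_2)$. With $c=\cos\phi$,
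\begin{eqnarray}
\det(1+tY_0)&=&1+t_1(1-yc)+t_2(1-\rho yc)+t_1t_2[1-(1+\rho)yc+\rho y^2]\nonumber\\
&=&M_0\cos^2(\phi/2)+M_\pi\sin^2(\phi/2),\label{det}
\end{eqnarray}
where both coefficients factorize:
\begin{eqnarray}
M_0&=&[1+(1-y)t_1][1+(1-\rho y)t_2],\nonumber\\
M_\pi&=&[1+(1+y)t_1][1+(1+\rho y)t_2].
\end{eqnarray}
The diagonal elements of $Y$ are the derivatives of $\ln\det(1+tY_0)$ with respect to those of $t$. Its off-diagonal elements are odd in $\phi$. There are no neutral clusters, so $\langle F\rangle_\phi=0$, that is, $\langle Y\rangle_\phi=ub=-\dot b$. Hence
\begin{equation}
\label{ode}
\dot t_j=\frac1{b_j},\qquad -\dot b_j=u_jb_j=\nu_j\equiv\frac{\partial L}{\partial t_j},\qquad
L=2\ln\frac{\sqrt{M_0}+\sqrt{M_\pi}}2 ,
\end{equation}
with $t_j(0)=0$ and $b_j(0)=1$. Here $L$ is the $\phi$-average of the logarithm of (\ref{det}).

Conversely, a solution of (\ref{ode}) defines $u$, $Z$ and $F$ through (\ref{bu}) and (\ref{Y}). Averaging the Riccati equation over $\phi$ then gives $Z=\langle FbF\rangle_\phi$, as required. Equation (\ref{fU}) gives $U=1/u_1$, and (\ref{ode}) has the integral
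\begin{equation}
\label{int}
b_1b_2e^L=1 .
\end{equation}
Finally, $k_j=\dot t_j/t_j$ obeys
\begin{equation}
\label{k}
\dot k_j=-(1-t_j\nu_j)k_j^2,\qquad 0\le t_j\nu_j<1 .
\end{equation}
Thus $t_j$ grows at most exponentially, and the solution exists for all $\Gamma$ and $y$.

\subsection{Effective spins and bonds}

For the infinite chain we set $y=1$ and define
\begin{equation}
x^2=1+2t_1,\qquad w^2=\frac{1+2qt_2}{1+2pt_2},\qquad D=\frac{x-w}{x+w} .
\end{equation}
Then $e^L=(1+2pt_2)(x+w)^2/4$, $\nu_1=2/[x(x+w)]$ and $b_1=1/(x\dot x)$. The equation for $b_1$ becomes $d\ln\dot x=D\,d\ln x$. It is integrated with the identity $D\,d\ln(x/w)=d\ln[(x+w)^2/4xw]$. Equation (\ref{int}) becomes $\dot x\dot w=(q-pw^2)(x+w)^2/4xw$. The entire flow is thereby reduced to
\begin{equation}
\label{main}
\dot x=\frac{(x+w)^2}{4xw}\,e^{I},\qquad \dot w=(q-pw^2)\,e^{-I},\qquad \dot I=D\,\frac{\dot w}{w},
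\end{equation}
with $x=w=1$ and $I=0$ at $\Gamma=0$.

To obtain the density of clusters, we sum (\ref{prod}) over everything on both sides of one marked cluster. Put $d=1+(1-y)t_1$. Since $Y_{++}(0)=(1-y)/d$, each side contributes $U/[1-F_{++}(0)b_1/u_1]=b_1d/(1-y)$. Therefore
\begin{equation}
\sum_Ny^N\Big\langle\sum_{\rm clusters}e^{i\phi Q}\Big\rangle=\frac{d^2\,[\nu_1-Y_{++}(\phi)]}{(1-y)^2} .
\end{equation}
The densities per site are read off from the double pole at $y=1$. There (\ref{det}) gives
\[
Y_{++}(\phi)=\frac{2\sin^2(\phi/2)}{w^2\cos^2(\phi/2)+x^2\sin^2(\phi/2)}
=\nu_1\Big[1-\sum_{m\ge1}(1-D)D^{m-1}\cos m\phi\Big].
\]
The density $n$ of clusters and the density $n_m$ of those with spin $m/2$ are thus
\begin{equation}
\label{nm}
n=\frac2{x(x+w)},\qquad n_m=n\,(1-D)D^{m-1}.
\end{equation}
{\it The effective spin is geometrically distributed at every scale.} Marking a bond instead shows that $\zeta$ has the density $u_1e^{-u_1\zeta}$, with
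\begin{equation}
u_1=\frac{x+w}{2xw}\,e^I,\qquad u_2=2pw\,e^{-I}+\frac{2\dot w}{x+w} .
\end{equation}
These expressions follow from $u_1=\nu_1\dot t_1$ and $u_1+u_2=\dot L$.

As $\Gamma\to\infty$, $w$ approaches $\sqrt{q/p}$ monotonically and $I$ converges to a limit $I_\infty$, both exponentially fast. Hence
\begin{equation}
\label{lam}
u_1\to\lambda(p)=\frac12\sqrt{\frac pq}\;e^{I_\infty},\qquad u_1u_2\to p,\qquad n\propto e^{-\lambda\Gamma}.
\end{equation}
{\it The exponent $\alpha$ in (\ref{dist}) is renormalized to $\lambda(p)\alpha$.}

The weights are positive in the original basis, so $|B_{--}|\le B_{++}$ and $u_1\le u_2$. Also $0\le D<1$, so $I_\infty\ge0$ for $p\le1/2$ and $I_\infty\ge\ln\sqrt{q/p}$ for $p\ge1/2$. It follows that
\begin{equation}
\label{lb}
\sqrt p/2\le\lambda(p)\le\sqrt p .
\end{equation}

For $p=0$, (\ref{main}) gives $x=w=1+\Gamma$, which is Fisher's solution. For $p=1/2$ it gives $w=1$, $I=0$ and
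\begin{equation}
\label{half}
\Gamma=4\ln\frac{x+1}2-2\,\frac{x-1}{x+1},\qquad u_1=\frac{x+1}{2x},\qquad \lambda(1/2)=\frac12 .
\end{equation}
In the symmetric model the exponent is exactly halved.

\subsection{Gap distribution}

Finite chains are treated with a generating function, as Fisher and Young\cite{fy} did for the Ising chain. The process has ended at the scale $\Gamma$ if one cluster is left or if the last two have formed a singlet. The first case has the weight $U^2F_{++}(0)$. The second has the weight $\int U^2Z_{++}d\Gamma=1/\nu_1-1-t_1$, by (\ref{bu}) and partial integration. Thus
\begin{equation}
\label{G}
G(y,\Gamma)\equiv\sum_{N\ge1}y^N\,{\rm Prob}(\Gamma_N\le\Gamma)=\frac2{\nu_1}-\frac{1-y}{d\,\nu_1^2}-1-t_1 .
\end{equation}
This determines the distribution for every $N$ and $p$.

For large $\Gamma$, let $t^*$ be the value of $t_1$ at $y=1$, and put $1-y=s/t^*$ with $s>0$ fixed. We first show that $t_1/t^*\to1$.

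Differentiation of $L$ gives $1-t_1\nu_1\le C/\sqrt{1+t_1}$, uniformly in $y$. By (\ref{k}), $d\ln k_1=-(1-t_1\nu_1)\,d\ln t_1$. Hence $k_1$ stays bounded away from zero and converges exponentially fast, uniformly in $y$.

For $\Gamma\ge1$, the equations for $(\ln t_j,k_j)$ have a bounded Lipschitz constant, and their $y$-derivatives are $O(1+t_1+t_2)$. By Gronwall's inequality, the solutions at $y$ and at $1$ differ by at most $(1-y)e^{C\Gamma_0}$ at a scale $\Gamma_0$. Taking $\Gamma_0=\sqrt\Gamma$, we obtain
\[
|\ln(t_1/t^*)|\le C\Gamma\big[(1-y)e^{C\sqrt\Gamma}+e^{-\sqrt\Gamma/C}\big]\to0 .
\]

It follows that $d\to1+s$, $\nu_1t^*\to1$, $nt^*\to1$, and $G/t^*\to1/(1+s)$. By the continuity theorem for Laplace transforms,
\begin{equation}
\label{gum}
{\rm Prob}(\Gamma_N\le\Gamma)\simeq\exp[-Nn(\Gamma)] .
\end{equation}
Precisely, the two sides have the same limit after averaging over $v_1<Nn(\Gamma)<v_2$, for any fixed $0\le v_1<v_2$. Thus $\Gamma_N$ has a Gumbel distribution centered at $(\ln N)/\lambda+O(1)$. In the strong disorder limit,
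\begin{equation}
\label{z}
z\simeq\frac1{\lambda(p)\,\alpha},
\end{equation}
which is $2/\alpha$ at $p=1/2$.

\section{Results for the Quantum Chain}

\subsection{The limit of strong disorder}

The rules of section II are exact in the following sense.

{\it Let $\alpha\to0$ with the $\xi_i$ and the signs fixed. For each $N$, $\alpha\ln(1/\Delta)\to\Gamma_N$ almost surely. In the infinite chain at the temperature $T=e^{-\Gamma/\alpha}$ and the field $hT$, the magnetization and the entropy per site converge to those of free spins with the densities (\ref{nm}).}

To prove this, put $\epsilon=e^{-1/\alpha}$, so that $|J_i|=\epsilon^{\xi_i}$. Ties in the decimation have probability zero. We claim that after a step at the energy $\Omega'$ (initially $\Omega'=1$), the low-lying states are described, up to a constant and an SU(2) invariant unitary transformation, by
\begin{equation}
\label{eff}
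\H_{\rm eff}=\sum_aK_a\,\v{S}_a\cdot\v{S}_{a+1}+\sum_AR_A .
\end{equation}
The discarded states lie higher by at least a constant times $\Omega'$.

Here $|K_a|$ is a positive constant times $\epsilon^{\xi_a}$, and $K_a>0$ exactly when the two charges have opposite signs. The set $A$ runs over intervals of bonds. The operator $R_A$ is SU(2) invariant and acts on the clusters adjacent to these bonds. Its norm is $o(|K_a|)$ if $A=\{a\}$, and $O(\Omega'\prod_{a\in A}|K_a|/\Omega')$ otherwise.

Assume the claim. Label the strongest bond by $0$ and put $\Omega=|K_0|=o(\Omega')$. Let $\H_0$ consist of the terms on this bond alone. Its ground multiplet has the spin $|Q+Q'|/2$ and its gap is of order $\Omega$. Every other term is $o(\Omega)$ and is bounded by $O(\Omega\prod_{a\in A}|K_a|/\Omega)$. For the $R_A$, this last bound holds with $o$ in place of $O$.

The Schrieffer-Wolff series\cite{bdl} for the ground multiplet of $\H_0$ therefore converges for small $\epsilon$. It consists of nested commutators, with projections and energy denominators acting only on the pair. A term of order $m$ built from $A_1,\ldots,A_m$ is thus supported on an interval, and its norm is at most
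\begin{equation}
\label{sw}
C^m\,\Omega\prod_{j=1}^m\prod_{a\in A_j}\frac{|K_a|}{\Omega}.
\end{equation}

If $Q+Q'\ne0$, the projection multiplies $K_{\pm1}$ by nonzero constants. The sign of each constant is the product of the signs of the old and new charges. By (\ref{sw}), all other terms satisfy the bounds of the claim with $\Omega'$ replaced by $\Omega$.

If $Q+Q'=0$, the second order term gives the new bond $\frac23S(S+1)K_{-1}K_1/K_0$, with $S=|Q|/2$.\cite{wes} This has the required sign and magnitude. The other terms containing both bonds $\pm1$ obey the claimed bounds by (\ref{sw}). A term containing only one of them acts on one side of the singlet after the projection. That bond is dropped from its support, and leaves an extra small factor in (\ref{sw}). If a single cluster remains in the support, the term is a constant by SU(2) invariance. This completes the induction, and the last step gives the statement on $\Delta$.

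For the thermodynamics, consider
\[
\psi(h)=\lim_{N\to\infty}N^{-1}\ln{\rm Tr}\exp[-(\H-E_0)/T+hS^z_{\rm tot}],
\]
where $E_0$ is the ground state energy. Removing all bonds with $\xi_i>\Gamma$ changes $\psi$ by at most $3\int_\Gamma^\infty e^{-\xi}e^{-(\xi-\Gamma)/\alpha}d\xi\le3\alpha$. The remaining pieces have geometrically distributed lengths. Each contributes between $0$ and $\ln2+|h|/2$ per site, and the claim applies to each. By dominated convergence,
\begin{equation}
\label{psi}
\psi(h)\to\sum_{m\ge1}n_m\ln\frac{\sinh[(m+1)h/2]}{\sinh(h/2)} .
\end{equation}
Convexity in $h$ gives the magnetization. The limit is unchanged when $T$ is multiplied by a constant, so convexity in $1/T$ shows that the thermal energy per site is $o(T)$. This gives the entropy.

\subsection{A bound at finite disorder}

In (\ref{z}), the limit $\alpha\to0$ is taken before $N\to\infty$. The following result shows that the reduction of the exponent also occurs at fixed $\alpha$. It holds for any distribution of $|J|$ on $(0,1]$.

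{\it Suppose that $\theta>0$ satisfies}
\begin{equation}
\label{theta}
q\,8^{-\theta}\,\langle|J|^\theta\rangle\langle|J|^{-\theta}\rangle=1,
\end{equation}
{\it and that the moments are finite in a neighborhood of $\theta$. Then, for every $\delta>0$, $\Delta\le N^{1-1/\theta+\delta}$ with probability tending to one.}

The mechanism is that of rare dimerized regions.\cite{hyman} The proof has four steps.

{\it (i) Loops.} We use the representation of T\'oth and of Aizenman and Nachtergaele\cite{loops} at the inverse temperature $\beta$. Up to a constant, an F-bond contributes to $-\H$ the exchange operator times $|J_i|$. An AF-bond contributes twice the singlet projector times $J_i$. After the spins with $\sigma_i=-1$ are rotated by $\pi$ about the $z$ axis, the matrix elements of both operators are $0$ or $1$.

The Gibbs state is then described by Poisson events of rate $|J_i|$ on each bond, with the weight $2^{\#\rm loops}$. World lines cross at an F event and turn back at an AF event. Along each loop $\gamma$, $\sigma_iS_i^z$ is constant, with an independent random sign. Hence $S^z_{\rm tot}=\frac12\sum_\gamma\pm Q_\gamma$, where $Q_\gamma$ is the charge of the sites visited by $\gamma$ at time zero. Adding an event changes the number of loops by at most one. Its conditional rate, given all other events, therefore lies between $|J_i|/2$ and $2|J_i|$.

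{\it (ii) A weak link.} Consider the pairs of sites $(a+2j-1,a+2j)$, $j=1,\ldots,k$, and suppose that their inner bonds $J_{a+2j-1}$ are AF. Put
\[
X_j=\ln\frac{|J_{a+2j-1}|}{8|J_{a+2j}|},\qquad \beta=\frac14\exp\sum_{j=1}^kX_j .
\]
We show that, with probability at least $1/2$, no loop joins the sites $i\le a$ to the sites $i>a+2k$.

Regard each pair as one time circle, which is cut at its inner events. Regard the events on the outer bonds $J_{a+2j}$ as bridges, and the two sides of the link as uncut circles $0$ and $k+1$. A loop cannot pass a cut. A joining loop thus requires a connection between the circles $0$ and $k+1$.

Compare this with the random cluster representation\cite{ckp} of the Ising chain
\[
-\sum_{j=0}^k2|J_{a+2j}|\,\tau^z_j\tau^z_{j+1}-\sum_{j=1}^k\frac{J_{a+2j-1}}4\,\tau^x_j .
\]
It has bridges of rate $4|J|$, cuts of rate $J/4$, and the weight $2^{\#\rm clusters}$. Its conditional rates are at least $2|J|$ for bridges and at most $J/2$ for cuts. By the comparison theorem for point processes,\cite{gk} the two models can be coupled so that the Ising model has more bridges and fewer cuts. The joining probability is therefore at most $\langle\tau_0^z\tau_{k+1}^z\rangle$.

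This operator is the product of all the bond operators $\tau^z_j\tau^z_{j+1}$, which is the parity of $k+1$ free fermion modes.\cite{pfeuty} Its average is $\prod_l\tanh(\beta\varepsilon_l/2)\le\beta\varepsilon_{\min}/2$. The $\varepsilon_l$ are the singular values of the bidiagonal matrix with the diagonal $4|J_{a+2j}|$ and the off-diagonal $J_{a+2j-1}/2$. The corner element of its inverse gives $\varepsilon_{\min}\le4|J_a|\exp(-\sum_jX_j)\le1/\beta$, as required.

{\it (iii) The gap.} Let $Q_a=\sum_{i\le a}\sigma_i$. Suppose that $Q_a$ is at a distance greater than $2k$ from the interval between $0$ and $Q_N$. When there is no joining loop, the loops that meet the sites $i\le a$ have a total charge within $2k$ of $Q_a$. Hence $\sum_\gamma|Q_\gamma|>|Q_N|$.

At most $N$ loops meet time zero, so $S^z_{\rm tot}>|Q_N|/2$ has a Gibbs probability of at least $2^{-N-1}$. By the Lieb-Mattis theorem,\cite{lm} the ground state has the spin $|Q_N|/2$. The same probability is therefore at most $2^Ne^{-\beta\Delta}$. This gives
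\begin{equation}
\label{gapb}
\Delta\le4(2N+1)\ln2\;\exp\Big(-\sum_{j=1}^kX_j\Big).
\end{equation}

{\it (iv) Occurrence of the link.} Equation (\ref{theta}) states that weighting a pair of bonds by $e^{\theta X}$, and restricting the inner bond to be AF, defines a probability distribution. The logarithm of the left side of (\ref{theta}) is convex in $\theta$ and negative at $\theta=0$. The mean $\mu$ of $X$ in this distribution is therefore positive.

Fix a small $\eta>0$. By the law of large numbers, a given position has $k$ inner AF-bonds and $\sum_jX_j\ge(\mu-\eta)k$ with probability at least $\frac12e^{-\theta(\mu+\eta)k}$, for large $k$. Choose $k$ as the integer part of $(1-2\eta)\ln N/[\theta(\mu+\eta)]$. Disjoint positions are independent. With probability tending to one, every window of length $N^{1-\eta}$ then contains such a link.

The rescaled walk $Q_a$ converges to a Brownian motion, which almost surely leaves the interval between its endpoints. With probability tending to one, the condition of step (iii) thus holds throughout one of these windows. Inserting that link in (\ref{gapb}) and taking $\eta$ small completes the proof.

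For the distribution (\ref{dist}), (\ref{theta}) reads $\theta^2/\alpha^2=1-q8^{-\theta}\le p+\theta\ln8$. Hence $\theta\le\alpha\sqrt p+\alpha^2\ln8$, and
\begin{equation}
\label{zb}
z\ge\frac1{\alpha\sqrt p}-\frac{\ln8}p-1 .
\end{equation}
By (\ref{lb}), the leading term is within a factor of two of (\ref{z}) for all $p$. For every $p$, (\ref{zb}) exceeds the spin wave value $1/\alpha+1/2$ when $\alpha$ is small. At $p=1/2$, $\alpha\le0.07$ suffices.

Weight near $J=0$ is not needed for a large $z$. If $|J|$ takes the values $1$ and $J_0$ with equal probability, the product of moments in (\ref{theta}) is $\cosh^2(\frac12\theta\ln J_0)$. Then $\theta\to0$ as $J_0\to0$. Hence no single finite $z$ describes the typical gap for all distributions bounded away from zero.

\section{Crossover of the Low Energy Behavior}

From (\ref{nm}), $\sum_mmn_m=1/xw$ and $\sum_mm^2n_m=1/w^2$. We define the susceptibility by the slope of the limiting magnetization in (\ref{psi}). The susceptibility and the entropy per site are then
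\begin{equation}
\label{chi}
T\chi=\frac1{12}\left(\frac1{w^2}+\frac2{xw}\right),\qquad
{\cal S}=n(1-D)\sum_{m\ge1}D^{m-1}\ln(m+1),
\end{equation}
evaluated at $\Gamma=\alpha\ln(1/T)$. The first formula interpolates between the free spin value $1/4$ and the known low temperature value $p/12q$.\cite{wes} For large $\Gamma$, the second gives ${\cal S}\propto T^{\lambda\alpha}|\ln T|$. At $p=1/2$, both are explicit through (\ref{half}).

For small $p$, put $\tilde x=x\sqrt{p/q}$, $\tilde w=w\sqrt{p/q}$ and $r=x/w$. Equation (\ref{main}) gives
\begin{equation}
\frac{dr}{d\ln\tilde w}=\frac{(1+r)^2e^{2I}}{4rq(1-\tilde w^2)}-r,\qquad
\frac{dI}{d\ln\tilde w}=\frac{r-1}{r+1},
\end{equation}
starting from $(r,I)=(1,0)$ at $\tilde w=\sqrt{p/q}$. The linearization about this point has the exponents $(-1\pm\sqrt5)/2$, and the source term is $O(\tilde w^2)$. Both exponents are less than $2$, so $r-1$ and $I$ are $O(\tilde w^2)$ uniformly in $p$. As $p\to0$, the solution converges to the unique solution with this property of
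\begin{equation}
\label{scal}
\tilde x(\tilde w)=\int_0^{\tilde w}\frac{(\tilde x+v)^2}{4\tilde xv}\,\frac{e^{2I(v)}}{1-v^2}\,dv,\qquad
I(\tilde w)=\int_0^{\tilde w}\frac{\tilde x-v}{\tilde x+v}\,\frac{dv}v ,
\end{equation}
where $\tilde x=\tilde x(v)$ under the integrals. No parameter is left in (\ref{scal}), and (\ref{lam}) becomes
\begin{equation}
\lambda(p)\simeq\kappa\sqrt p,\qquad \kappa=\frac12e^{I(1)} .
\end{equation}

The constant $\kappa$ can be bounded in closed form. The right side of (\ref{scal}) increases with the function $\tilde x$ in the range $\tilde x\ge v$. Iteration from $\tilde x=\tilde w$ therefore converges upward to the solution, provided that there is an upper barrier.

Such a barrier is $\tilde x=\tilde w/g$, with $g=\sqrt{1-\tilde w^2}$. For this function $I=\ln[2/(1+g)]+1/2-1/(1+g)$. The first integrand in (\ref{scal}) is then $g^{-3}e^{1-2/(1+g)}\le g^{-3}=d\tilde x/d\tilde w$. This gives $I(1)\le\ln2-1/2$.

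The first iterate is ${\rm artanh}\,\tilde w\ge\tilde w+5\tilde w^3/(15-9\tilde w^2)$, which gives $D\ge5\tilde w^2/(30-13\tilde w^2)$. Integrating this inequality, we obtain
\begin{equation}
0.55<\frac12\left(\frac{30}{17}\right)^{5/26}\le\kappa\le e^{-1/2}<0.61 .
\end{equation}

The crossover is a function of the single variable $\tau=\alpha\sqrt p\,\ln(1/T)$. For small $\tau$, (\ref{main}) gives $\tilde x=\tau+\tau^3/30+\cdots$ and $\tilde w=\tau-11\tau^3/30+\cdots$. Hence, in the limit of small $p$,
\begin{equation}
\frac{T\chi}p=\left\{\begin{array}{ll}
\displaystyle\frac1{4\tau^2}+\frac7{60}+O(\tau^2),&\tau\ll1,\\[3mm]
\displaystyle\frac1{12}+O(e^{-\kappa\tau/2}),&\tau\gg1 .
\end{array}\right.
\end{equation}
These limits are the regimes I and III of ref.~\cite{hida}. The RS susceptibility has a Curie correction $7p/60T$ in the first. The entropy vanishes as $T^{\kappa\alpha\sqrt p}|\ln T|$ in the second.

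We finally compare with Hida's bounded distribution. This comparison is an estimate and not a proof. It assumes, as usual in the RSRG approach, that for small $p$ the chain reaches the RS fixed point before the F-bonds matter. The above formulas then apply with $\alpha$ replaced by a scale factor $\alpha_*$ of the AF chain.

For $p=0$ and large even $N$, the mean of $\ln(1/\Delta)$ is $\sqrt{\pi N/2}/\alpha_*$.\cite{fy} Hida fitted this growth as $2C_1\sqrt N$, and his estimate of the inverse exponent behaves as $C_1/\sqrt p$. Our solution gives instead
\begin{equation}
\frac1{\lambda\alpha_*}\simeq\frac2\kappa\sqrt{\frac2\pi}\;\frac{C_1}{\sqrt p}.
\end{equation}
The $p^{-1/2}$ law is confirmed, but the coefficient is larger by a factor between $2.6$ and $2.9$. If his value $C_1\simeq0.3$ and his criterion that the exponent equal $0.3$ are retained, the nonuniversal regime extends to $p_{\rm c}\approx0.06$, compared with his estimate $0.0053$.

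\section{Summary}

The strong disorder flow of the random F-AF Heisenberg chain has been reduced exactly to the ordinary differential equations (\ref{main}), and solved in closed form at $p=1/2$. The solution gives the spin distribution (\ref{nm}), the gap distribution (\ref{G}) and the thermodynamics (\ref{chi}) throughout the crossover. The exponent of the bond distribution is renormalized by the factor $\lambda(p)$. These results are proved for the quantum chain in the limit $\alpha\to0$. At fixed $\alpha$, the bound (\ref{zb}) shows that the bare exponent does not control the gap when $\alpha$ is small.

We have not proved a matching upper bound on $z$ at fixed $\alpha$. The existence of long range order in the ground state, and the value of $z$ for weak disorder, are not decided by these results.

\end{document}
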